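\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Cotorsion-free groups and small loops]{Cotorsion-free groups and small loops:\\ a short proof of the Eda--Fischer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


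\begin{abstract}
Eda and Fischer showed that cotorsion-free abelian groups can be recognized by the homomorphisms they receive from fundamental groups of Peano continua. We give a short proof. One direction is a recursion of loops along a sequence of finite covers, and the other is a count of two-letter subwords in free groups of finite rank. The same two devices also yield the first homology group of the Griffiths twin cone.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This note gives an elementary proof of a theorem of Eda and Fischer \cite{EF} that describes cotorsion-free abelian groups in topological terms. As a by-product, we recover their computation of the first homology group of the Griffiths twin cone.

The theorem concerns the following subgroups from \cite[\S2.5]{Spanier}. Let $X$ be a path-connected space with base point $x$, and let $\Cov(X)$ be the set of its open covers. We write $\alpha\cdot\beta$ for the concatenation of two paths and $\alpha^-$ for the reverse of $\alpha$. Given $\cU\in\Cov(X)$, consider the classes $[\alpha\cdot\beta\cdot\alpha^-]$, where $\alpha$ starts at $x$ and $\beta$ is a loop at $\alpha(1)$ lying in some member of $\cU$. They generate a subgroup $\pi(\cU,x)$ of $\pi_1(X,x)$, and we put $\pi^s(X,x)=\bigcap_{\cU\in\Cov(X)}\pi(\cU,x)$.

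Each direction of the theorem has its own history, which we review first.

\subsection{Cotorsion groups and systems of equations}

An abelian group $B$ is \emph{cotorsion} if $\Ext(J,B)=0$ for all torsion-free abelian groups $J$, that is, if every abelian extension of $B$ with torsion-free quotient splits. An abelian group is \emph{cotorsion-free} if $0$ is its only cotorsion subgroup.

To produce cotorsion subgroups from a Peano continuum $X$, Eda and Fischer use a construction of Eda \cite{Eda2016}. They insert loops with factorial multiplicities into a space-filling curve, regroup the pieces of the resulting cycle, and obtain a homomorphism defined on the $\ZZ$-adic completion of $\ZZ$. Herfort and Hojka \cite{HH} characterized cotorsion groups by the solvability of infinite systems of equations of a kind going back to Higman \cite{Higman}. Building on this, Conner, Herfort, Kent and Pave\v{s}i\'c \cite{CHKP} recently proved that $\overline{H}/H$ is cotorsion whenever $H\leqslant\pi_1(X,x)$ contains the commutator subgroup, the closure being taken in the shape topology. Their loops are again placed along a space-filling curve. They are indexed by the dyadic tree and specified on explicit nested families of parameter intervals, and the construction is applied twice.

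Theorem~\ref{cotorsion} below is a reformulation of this last result (take $H=\ker h$), and we owe the plan of solving equations with nested loops to these papers. Our simplification is to let a sequence of finite covers serve as the levels of the tree. One recursion then defines all of the loops and displays the required homology relation. No space-filling curve, interval bookkeeping or regrouping is needed.

\subsection{The Hawaiian Earring and the twin cone}

Let $C_k$ be the planar circle of radius $1/k$ centered at $(0,1/k)$, for $k\in\NN=\{1,2,\dots\}$. The \emph{Hawaiian Earring} is $\HH=\bigcup_k C_k$, based at the origin $\oo$. Let $\HH_o$ and $\HH_e$ be the unions of the circles of odd and of even index. Attaching to $\HH$ one cone over $\HH_o$ and another over $\HH_e$ produces the \emph{Griffiths twin cone} $\GG=C(\HH_o)\vee C(\HH_e)$ \cite{Griffiths}. Both $\HH$ and $\GG$ are Peano continua.

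The converse direction in \cite{EF} uses the G\"obel--Wald description of cotorsion-free groups and the complete computation of $H_1(\GG)$. Its central step shows that the loop $w$ which traverses $C_1,C_2,C_3,\dots$ in turn generates a pure subgroup of $H_1(\GG)$. This is done by a signed count of the tails of $w$ along arcs of an $\mathbb{R}$-tree. It depends on a normal form \cite[Lemma~4.3]{EF}, obtained by a cancellation procedure whose termination is delicate.

We keep the loop $w$ and the idea of a signed count, but we count two-letter words in the fundamental groups of finite bouquets of circles. These counts are the quasimorphisms of Brooks \cite{Brooks}. Although they are not additive, at most three of them fail to be additive on any given product. This is enough to define a homomorphism on $H_1(\GG)$, without infinite reduced words or normal forms.

\subsection{Main results}

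\begin{definition}[\cite{EF}]
Let $A$ be an abelian group. Relative to $X$, it is
\begin{itemize}
\item[(a)] \emph{homomorphically Hausdorff} if $\bigcap_{\cU\in\Cov(X)}h(\pi(\cU,x))=0$ for all homomorphisms $h:\pi_1(X,x)\to A$;
\item[(b)] \emph{Spanier-trivial} if $h(\pi^s(X,x))=0$ for all such $h$.
\end{itemize}
\end{definition}

We reprove both main results of \cite{EF}.

\begin{theorem}[Eda--Fischer]\label{main}
These four conditions on an abelian group $A$ are equivalent:
\begin{itemize}
\item[(1)] $A$ is cotorsion-free;
\item[(2)] relative to each Peano continuum, $A$ is homomorphically Hausdorff;
\item[(3)] relative to $\HH$, $A$ is homomorphically Hausdorff;
\item[(4)] relative to $\GG$, $A$ is Spanier-trivial.
\end{itemize}
\end{theorem}

Since (a) implies (b), condition (2) implies (3) and (4). We prove ``(1)$\Rightarrow$(2)'' in \S\ref{peano} (Corollary~\ref{forward}), and ``(3)$\Rightarrow$(1)'' together with ``(4)$\Rightarrow$(1)'' in \S\ref{count} (Corollary~\ref{backward}). Beyond first-course algebraic topology and the local path-connectedness of Peano continua, the proof uses only the basic properties of $\Ext$. In particular, it does not use the next theorem, which we derive in \S\ref{homology}.

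\begin{theorem}[Eda--Fischer]\label{GH}
For each prime $p$, let $A_p$ be the $p$-adic completion of a direct sum of $2^{\aleph_0}$ copies of the group $\mathbb{J}_p$ of $p$-adic integers. Then
\[H_1(\GG)\cong\Big(\bigoplus_{2^{\aleph_0}}\QQ\Big)\oplus\prod_p A_p.\]
\end{theorem}

\section{Two algebraic preliminaries}

Both lemmas are standard. The first is a form of one half of \cite[Theorem~3]{HH}.

\begin{lemma}\label{equations}
Let $B$ be an abelian group. Suppose that for every sequence $(c_n)$ in $B$ there is a sequence $(z_n)$ in $B$ such that
\begin{equation}\label{system}
z_n=c_n+(n+1)z_{n+1}\qquad(n\in\NN).
\end{equation}
Then $B$ is cotorsion.
\end{lemma}

\begin{proof}
Let $E$ be free abelian on $e_1,e_2,\dots$. The maps $e_n\mapsto e_n-(n+1)e_{n+1}$ and $e_n\mapsto 1/n!$ form a free resolution $0\to E\to E\to\QQ\to0$. Thus $\Ext(\QQ,B)$ is the cokernel of the endomorphism $(z_n)\mapsto(z_n-(n+1)z_{n+1})$ of $B^\NN$, which is zero by hypothesis. A torsion-free group $J$ embeds in a direct sum of copies of $\QQ$, so $\Ext(J,B)$ is a quotient of a product of copies of $\Ext(\QQ,B)=0$.
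\end{proof}

\begin{lemma}\label{extend}
Let $u$ be an element of infinite order in an abelian group $P$, with $P/\ZZ u$ torsion-free. For every element $c$ of a cotorsion group $B$, some homomorphism $P\to B$ takes $u$ to $c$.
\end{lemma}

\begin{proof}
The sequence $\Hom(P,B)\to\Hom(\ZZ u,B)\to\Ext(P/\ZZ u,B)=0$ is exact.
\end{proof}

\section{Cotorsion subgroups from Peano continua}\label{peano}

\begin{theorem}\label{cotorsion}
Let $X$ be a Peano continuum and $h:\pi_1(X,x)\to A$ a homomorphism to an abelian group. Then $B=\bigcap_{\cW\in\Cov(X)}h(\pi(\cW,x))$ is cotorsion.
\end{theorem}

\begin{proof}
Since $h$ factors through $H_1(X)$, it assigns a value $\langle\ell\rangle\in A$ to every loop $\ell$ in $X$, whatever its base point. This value is additive under concatenation and unchanged by conjugation with a path. The group $h(\pi(\cW,x))$ consists of the finite sums of values of loops that lie in members of $\cW$. Given $c_1,c_2,\ldots\in B$, we shall solve \eqref{system} in $B$; Lemma~\ref{equations} then applies.

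For each $n\in\NN$, choose a finite cover $\cU_n$ of $X$ by nonempty path-connected open sets of diameter at most $2^{-n}$. We regard members of different covers as distinct, and pick a point $x_U$ in each member $U$. For each $V\in\cU_{n+1}$, select one $U\in\cU_n$ that contains $x_V$, write $V\prec U$, and choose a path $p_V$ in $U$ from $x_U$ to $x_V$.

The element $c_n$ is a sum of values of loops in members of $\cU_n$. By moving their base points within these members and concatenating, we obtain for each $U\in\cU_n$ a loop $\ell_U$ in $U$ at $x_U$, possibly constant, such that
\[c_n=\sum_{U\in\cU_n}\langle\ell_U\rangle.\]

We claim that there are loops $L_U$ at $x_U$, for all $n\in\NN$ and $U\in\cU_n$, such that $L_U$ stays within distance $2^{1-n}$ of $x_U$ and
\begin{equation}\label{recursion}
L_U=\ell_U\cdot\prod_{V\prec U}\big(p_V\cdot(L_V)^{n+1}\cdot p_V^-\big).
\end{equation}
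Here the finitely many $V\prec U$ are taken in a fixed order, and all paths in the concatenation receive equal shares of $[0,1]$.

Let $L_U^{(0)}$ be constant at $x_U$, and define $L_U^{(k+1)}$ by substituting the loops $L_V^{(k)}$ into the right side of \eqref{recursion}. In the supremum metric $d$, we have
\[d\big(L_U^{(k+1)},L_U^{(k)}\big)\leqslant 2^{-n-k}\qquad(U\in\cU_n,\ k\geqslant0).\]
For $k=0$ this holds because both loops lie in $U$. It follows for all $k$ by induction, since the distance for $(U,k+1)$ is the largest of the distances for $(V,k)$ with $V\prec U$, or zero if there is no such $V$. As $X$ is complete, $L_U^{(k)}$ converges uniformly to a loop $L_U$ within distance $\sum_{k\geqslant0}2^{-n-k}=2^{1-n}$ of $x_U$. Passing to the limit in the definition of $L_U^{(k+1)}$ gives \eqref{recursion} and proves the claim.

Put $z_n=\sum_{U\in\cU_n}\langle L_U\rangle$. Each $V\in\cU_{n+1}$ satisfies $V\prec U$ for exactly one $U\in\cU_n$, so summing the values of \eqref{recursion} over $\cU_n$ gives \eqref{system}.

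It remains to see that $z_n\in B$. Let $\cW\in\Cov(X)$. Once $2^{2-n}$ is less than a Lebesgue number of $\cW$, each $L_U$ with $U\in\cU_n$ lies in a member of $\cW$. Hence $z_n\in h(\pi(\cW,x))$ for all large $n$. This subgroup also contains every $c_n$, so it contains every $z_n$, by \eqref{system} and downward induction.
\end{proof}

\begin{corollary}\label{forward}
A cotorsion-free abelian group is homomorphically Hausdorff relative to each Peano continuum. \qed
\end{corollary}

\section{The Hawaiian Earring and the Griffiths twin cone}\label{count}

Let $a_n$ and $b_n$ be loops at $\oo$ that run once around $C_{2n-1}$ and $C_{2n}$, respectively. Put $T_n=\bigcup_{k\geqslant2n-1}C_k$. These sets shrink to $\oo$, so the infinite concatenation
\[w_n=a_n\cdot b_n\cdot a_{n+1}\cdot b_{n+1}\cdots\]
is a loop in $T_n$. We write $w=w_1$. Collapsing $T_{m+1}$ to $\oo$ retracts $\HH$ onto a bouquet of $2m$ circles. This induces a homomorphism $r_m:\pi_1(\HH,\oo)\to F_m$, where $F_m$ is the free group on $a_1,b_1,\dots,a_m,b_m$.

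For $g\in F_m$, let $\varphi_m(g)\in\ZZ^m$ be the vector whose $n$th coordinate is the number of occurrences of $a_nb_n$ in the reduced word for $g$, minus the number of occurrences of $b_n^{-1}a_n^{-1}$. Let $|v|$ denote the number of nonzero coordinates of a vector $v$. The next lemma is the usual estimate for Brooks quasimorphisms, applied to all coordinates at once.

\begin{lemma}\label{three}
For all $g,g'\in F_m$, we have $|\varphi_m(gg')-\varphi_m(g)-\varphi_m(g')|\leqslant3$.
\end{lemma}

\begin{proof}
If a product $st$ of words is reduced as written, then its adjacent pairs of letters are those of $s$, those of $t$, and at most one pair at the junction. So $|\varphi_m(st)-\varphi_m(s)-\varphi_m(t)|\leqslant1$. In general, we can write $g=st$, $g'=t^{-1}s'$ and $gg'=ss'$, with all three products reduced as written. Apply the preceding estimate to each of them and use $\varphi_m(t^{-1})=-\varphi_m(t)$.
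\end{proof}

We now factor out these errors. Consider the abelian groups
\[M=\prod_{m\in\NN}\ZZ^m,\qquad D=\Big\{(v_m)\in M\ \Big|\ \sup_m|v_m|<\infty\Big\},\qquad P=M/D,\]
and define $\Phi:\pi_1(\HH,\oo)\to P$ by $\Phi(g)=\big(\varphi_m(r_m(g))\big)_{m\in\NN}+D$.

\begin{proposition}\label{Phi}
The map $\Phi$ is a homomorphism that vanishes on all loops in $\HH_o$ and all loops in $\HH_e$. The element $u=\Phi([w])$ has infinite order, and $P/\ZZ u$ is torsion-free.
\end{proposition}

\begin{proof}
By Lemma~\ref{three}, $\Phi$ is a homomorphism. If $g$ is represented in $\HH_o$ or in $\HH_e$, then $r_m(g)$ involves only the letters $a_n$ or only the letters $b_n$, so $\varphi_m(r_m(g))=0$.

Since $r_m([w])=a_1b_1\cdots a_mb_m$, we have $u=\mathbf{1}+D$, where all coordinates of $\mathbf{1}\in M$ equal $1$. No nonzero multiple of $\mathbf{1}$ lies in $D$. Suppose that $kv-j\mathbf{1}\in D$, with $v\in M$, $k\in\NN$ and $j\in\ZZ$. Then some coordinate of $kv-j\mathbf{1}$ is zero, so $k$ divides $j$. Now $v-(j/k)\mathbf{1}$ has its nonzero coordinates in the same places as $kv-j\mathbf{1}$, and therefore lies in $D$. Thus $v+D\in\ZZ u$.
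\end{proof}

To pass to $\GG$, cover it by two open sets: the complement $Y$ of the two cone tips, and $Z=\GG\setminus\HH$. Then $Y$ deformation retracts onto $\HH$, while $Z$ has two components, both contractible. These meet $Y$ in $\HH_o\times(0,1)$ and $\HH_e\times(0,1)$. In particular, $H_0(Y\cap Z)\to H_0(Z)$ is injective, and the Mayer--Vietoris sequence gives an exact sequence of inclusion-induced maps
\begin{equation}\label{MV}
H_1(\HH_o)\oplus H_1(\HH_e)\longrightarrow H_1(\HH)\longrightarrow H_1(\GG)\longrightarrow0.
\end{equation}
By Proposition~\ref{Phi}, $\Phi$ therefore induces a homomorphism $\overline\Phi:H_1(\GG)\to P$ that takes the class of $w$ to $u$.

\begin{corollary}\label{backward}
If an abelian group $A$ is homomorphically Hausdorff relative to $\HH$, or Spanier-trivial relative to $\GG$, then $A$ is cotorsion-free.
\end{corollary}

\begin{proof}
Let $c$ be an element of a cotorsion subgroup $B$ of $A$. By Lemma~\ref{extend} and Proposition~\ref{Phi}, there is a homomorphism $P\to B$ taking $u$ to $c$. Composing it with $\overline\Phi$ and the Hurewicz map gives $h:\pi_1(\GG,\oo)\to A$ with $h([w])=c$.

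Each $a_k$ and each $b_k$ is null-homotopic in its cone, so $[w_n]=[w]$ in $\pi_1(\GG,\oo)$ for all $n$. Moreover, given any open cover of $\GG$ or of $\HH$, the loop $w_n$ lies in one of its members for large $n$. It follows that $[w]\in\pi^s(\GG,\oo)$, so $c\in h(\pi^s(\GG,\oo))$. It also follows that $c\in(h\circ i_\#)(\pi(\cU,\oo))$ for all $\cU\in\Cov(\HH)$, where $i:\HH\to\GG$ is the inclusion. Either hypothesis thus forces $c=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The first homology group of the twin cone}\label{homology}

As in \cite{EK2000} and \cite{EF}, we identify the group by its cardinal invariants. We quote two facts, neither of which was needed above.
\begin{itemize}
\item[(I)] The group $H_1(\HH)$ is torsion-free \cite[Corollary~2.2]{EK1998}.
\item[(II)] Every torsion-free cotorsion group $G$ is isomorphic to $(\bigoplus_\kappa\QQ)\oplus\prod_pG_p$, where $G_p$ is the $p$-adic completion of $\bigoplus_{\kappa_p}\mathbb{J}_p$, for some cardinals $\kappa$ and $\kappa_p$ \cite[(54.5) and \S40]{Fuchs}.
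\end{itemize}
In (II), $\kappa_p$ is the dimension of $G/pG$ over $\ZZ/p\ZZ$, and the summand $\bigoplus_\kappa\QQ$ consists of the elements that are divisible by every positive integer.

\begin{proof}[Proof of Theorem~\ref{GH}]
Put $G=H_1(\GG)$. The retractions of $\HH$ onto $\HH_o$ and $\HH_e$ that collapse the remaining circles provide a left inverse for the first map in \eqref{MV}. Hence $G$ is isomorphic to a direct summand of $H_1(\HH)$, and it is torsion-free by (I).

The space $\HH$ arises from $T_n$ by attaching finitely many circles, whose classes vanish in $G$. By \eqref{MV}, every element of $G$ is therefore represented by a loop in $T_n$, for every $n$. So the Hurewicz map takes $\pi(\cU,\oo)$ onto $G$ for each $\cU\in\Cov(\GG)$, and $G$ is cotorsion by Theorem~\ref{cotorsion}.

Thus (II) applies. There are only $2^{\aleph_0}$ loops in $\GG$, so it suffices to exhibit $2^{\aleph_0}$ elements of $G/pG$ for each prime $p$, and $2^{\aleph_0}$ elements of $G$ that are divisible by every positive integer. For $k=(k_n)\in\ZZ^\NN$, put
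\[\iota(k)=\big((k_1,\dots,k_m)\big)_{m\in\NN}+D\in P.\]
If $\iota(k)=0$, then almost all $k_n$ vanish. If $\iota(k)\in pP$, then almost all $k_n$ are divisible by $p$. Let $\varepsilon$ range over a set of $2^{\aleph_0}$ sequences in $\{0,1\}^\NN$, any two of which differ in infinitely many places.

The loop $(a_1\cdot b_1)^{\varepsilon_1}\cdot(a_2\cdot b_2)^{\varepsilon_2}\cdots$ is sent by $\overline\Phi$ to $\iota(\varepsilon)$. These loops therefore represent distinct elements of $G/pG$.

For the divisible elements we use nested words in the manner of Higman \cite{Higman} (see also \cite{BZ}). Given $\varepsilon$, there are loops $y_n$ in $T_n$ at $\oo$ such that
\[y_n=(a_n\cdot b_n)^{\varepsilon_n}\cdot(y_{n+1})^{n+1}\qquad(n\in\NN).\]
Indeed, iterate these equations from constant loops, as in \S\ref{peano}. The iterates for $y_n$ lie in the closed set $T_n$, and the $k$th one differs from all later ones by at most the diameter of $T_{n+k}$, so they converge uniformly. In $G$, the class of $y_1$ equals $n!$ times that of $y_n$, and so it is divisible by every positive integer. Since $r_m([y_{m+1}])=1$, the word $r_m([y_1])$ is a product of blocks $a_nb_n$ with $n\leqslant m$, in which $a_nb_n$ occurs $n!\,\varepsilon_n$ times. It has no inverse letters and is therefore reduced. Hence $\overline\Phi$ sends the class of $y_1$ to $\iota((n!\,\varepsilon_n)_n)$, and different sequences $\varepsilon$ give different elements of $G$.
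\end{proof}

\end{document}
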